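# Violation-free distributed optimization without rank conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A violation-free algorithm keeps the coupling constraints of a networked optimization problem satisfied in every communication round. Liu, Tan, Wu, Dimarogonas and Johansson obtained such an algorithm with rate $O(1/t^2)$ for smooth strongly convex costs. They assume that the constraints are affine and that the rows seen by each agent are linearly independent. We remove both restrictions and make the rate linear. First, we let every agent optimize a fraction of all decisions, which produces exactly feasible points from inexact averaging. For arbitrary affine constraints and a feasible start, we then reach relative accuracy $\varepsilon$ in
$$O\big(\sqrt\chi\ln N+\sqrt{\kappa\chi}\,\ln(2\mu)\ln(2\kappa/\varepsilon)\big)$$
rounds. Here $N$ is the number of agents, $\kappa$ and $\chi$ are the condition numbers of the costs and of the network, and $\mu\le N$ measures the heterogeneity of the constraint matrices. Next, we obtain accelerated linear convergence for smooth convex nonlinear constraints under Slater's condition. Finally, lower bounds show that both terms above are necessary.

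## 1 Introduction

In power dispatch and safe multi-agent control, agents minimize a sum of local costs while sharing resources. The shared constraints are physical limits, and the computation may be interrupted at any time. Every intermediate decision should therefore be feasible.

Liu et al. [1] achieve this by assigning each agent a share of each constraint and optimizing the shares. Their main theorem gives the rate $O(1/t^2)$. It needs every agent to be able to meet any assigned share, which is ensured by a local full row rank condition. That condition fails as soon as one agent takes part in more constraints than it has variables. Relaxing it and treating nonlinear constraints are the two open problems named in [1]. This work addresses both.

### 1.1 Related works

One line of research preserves feasibility by moving resources between neighbors. Xiao and Boyd [2] treat a single budget equality. Wu, Magnússon and Johansson [3] use barrier functions. They assume that local moves span all feasible directions, and they converge to a neighborhood of the optimum. Continuous-time methods are given in [4,5], where [4] allows nonlinear constraints and solves a regularized problem.

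The closest results to ours are [6,7], and both keep a local full rank assumption. Wu, Zhu, Chen and Guan [6] prove exact convergence for inequalities and a linear rate for equalities. Yong and Pati [7] prove exponential convergence to an arbitrarily small neighborhood of the optimum. Constraint tightening [8] is another way to obtain feasible points, but it needs a strict margin.

A second line requires feasibility only in the limit [9,10]. For equality constraints, Yarmoshik et al. [9] obtain $O(\sqrt{\kappa\kappa_B\chi}\ln(1/\varepsilon))$ rounds, where $\kappa_B$ is a condition number of the constraint matrices. They show that this is optimal when the matrices are accessed only through matrix–vector products.

We use several known tools: Chebyshev gossip [11], repeated consensus against heterogeneity [12], Gram matrices as summaries of local constraints [13], the penalized lifting of [9], and the Condat–Vũ iteration [14,15]. Section 5 builds on accelerated methods with linearized constraints [16,17] and inexact steps [18]. The hard costs in Section 6 follow [11,16,19].

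### 1.2 Our contribution

i) For arbitrary affine constraints, we prove violation-free linear convergence with no rank condition, Slater condition or error bound (Theorem 1). The factor $\sqrt{\kappa_B}$ of [9] is replaced by the logarithm of $\min\{N,\kappa_B\}$.

ii) For smooth convex nonlinear inequalities, we prove violation-free accelerated linear convergence from a point that satisfies those inequalities strictly (Theorem 2).

iii) We prove lower bounds that match Theorem 1 (Theorem 3). The additive term is a lower bound for all deterministic violation-free algorithms. The other term is a lower bound for span algorithms.

The main new ingredient is the pooled step of Section 3.1. It departs from the communication pattern of [1] in two ways: every agent relays information about every constraint, and Gram matrices are averaged, once in the affine case. Proposition 1 shows that network-wide communication cannot be avoided once the rank condition is dropped.

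### 1.3 Paper organization and notation

Section 2 states the problem. Sections 3 and 4 develop and analyze the algorithm for affine constraints. Section 5 treats nonlinear constraints, Section 6 gives the lower bounds, and Section 7 concludes.

We write $\dagger$ for the pseudo-inverse, $\lambda^+_{\min}$ for the least positive eigenvalue, and $J=\mathbf 1\mathbf 1^T/N$. An $N\times N$ matrix acts blockwise on a stacked vector, so $(Wp)_j=\sum_iw_{ji}p_i$.

## 2 Problem statement

### 2.1 Basic setup

There are $N\ge2$ agents, and they solve
$$\min_x\ f(x)=\sum_{i=1}^Nf_i(x_i)\quad\text{s.t.}\quad\sum_i(A_ix_i+b_i)\le0,\quad\sum_i(E_ix_i+g_i)=0,\tag{1}$$
with $x_i\in\mathbb R^{d_i}$, $M$ inequalities and $Q$ equalities. Put
$$K=M+Q,\quad B_i=\mathrm{col}(A_i,E_i),\quad c_i=\mathrm{col}(b_i,g_i),\quad\mathcal C=\mathbb R_+^M\times\{0\}^Q.$$
Write $a\le_{\mathcal C}a'$ if $a'-a\in\mathcal C$. The constraints then read $\sum_i(B_ix_i+c_i)\le_{\mathcal C}0$.

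We call $(x,\sigma)$ *admissible* if every $\sigma_i\in\mathcal C$ and $\sum_i(B_ix_i+c_i+\sigma_i)=0$. This means that $x$ is feasible and its slack has been divided among the agents.

**Assumption 1.** Each $f_i$ is $\nu$-strongly convex with $\alpha$-Lipschitz gradient, where $0<\nu\le\alpha$. Set $\kappa=\alpha/\nu$.

**Assumption 2.** The agents start from an admissible pair $(x^0,\sigma^0)$.

An algorithm is *violation-free* if the decision $x^{(t)}$ implemented after $t$ rounds is feasible for every $t\ge0$. A feasible start is thus unavoidable. Under the rank condition of [1], Assumption 2 is met without communication: agent $i$ solves $B_ix_i^0+c_i=0$ and sets $\sigma_i^0=0$. Remark 1 covers other cases.

Let $x^*$ be the solution of (1), and put $f^*=f(x^*)$ and $\Delta=f(x^0)-\inf f$, where the infimum is unconstrained. Let
$$S=\frac1N\sum_iB_iB_i^T,\qquad\mathcal R=\mathrm{Range}(S).$$
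Fix any $\mu\in[1,N]$ such that $B_iB_i^T\preceq\mu S$ for all $i$. The choice $\mu=N$ is always valid. So is $\min\{N,\kappa_B\}$, where $\kappa_B=\max_i\|B_i\|^2/\lambda^+_{\min}(S)$ is the condition number used in [9].

### 2.2 Communication network

In each synchronous round, every agent exchanges a message with its neighbors.

**Assumption 3.** The graph is undirected and connected. It carries a symmetric doubly stochastic weight matrix $P$ with $\mathrm{Null}(I-P)=\mathrm{Span}(\mathbf 1)$. Set $\chi=\lambda_{\max}(I-P)/\lambda^+_{\min}(I-P)$.

Under the network assumption of [1], problem (1) splits over the connected components, so that setting is included. The agents know $N,\nu,\alpha,\mu$ and the two eigenvalues defining $\chi$.

We use Chebyshev gossip [11]. For $\delta\in(0,1)$ there is a polynomial $C_\delta$ in $P$ with
$$C_\delta\mathbf 1=\mathbf 1,\qquad\|C_\delta-J\|\le\delta,\qquad\deg C_\delta\le\big\lceil\tfrac12\sqrt\chi\ln(2/\delta)\big\rceil.$$
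Multiplying by $C_\delta$ takes that many rounds. For $\eta\in(0,1)$, the matrix $W=C_{\eta/N}$ is symmetric and doubly stochastic, and
$$(1-\eta)/N\le w_{ij}\le(1+\eta)/N.\tag{2}$$

## 3 Problem reformulation and algorithm

### 3.1 Pooled local problems

Let $(x,\sigma)$ be admissible, and suppose that the agents want to approach a target $v$, which may be infeasible. We give agent $j$ control over the fraction $w_{ji}$ of the decision and slack of agent $i$. Its problem is
$$\min_{x'}\ \sum_iw_{ji}\|x_i'-v_i\|^2\quad\text{s.t.}\quad\sum_iw_{ji}\big(B_i(x_i'-x_i)-\sigma_i\big)\le_{\mathcal C}0.\tag{3}$$
The point $x'=x$ is feasible whatever the ranks are. Moreover, agent $j$ can solve (3) from two quantities obtained by gossip:
$$S_j=\sum_iw_{ji}B_iB_i^T,\qquad r_j=\sum_iw_{ji}\big(B_i(v_i-x_i)-\sigma_i\big).$$
The *pooled step* is
$$\begin{aligned}\lambda_j&\in\arg\min\{\lambda^TS_j\lambda:\ r_j\le_{\mathcal C}S_j\lambda\},\\ \sigma_j^+&=S_j\lambda_j-r_j,\qquad x_i^+=v_i-B_i^T\sum_jw_{ji}\lambda_j.\end{aligned}\tag{4}$$
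Once the $S_j$ are known, it takes two multiplications by $W$.

**Lemma 1.** *The pooled step is well defined, and $(x^+,\sigma^+)$ is admissible. For every feasible $\bar x$,*
$$\|x^+-v\|^2\le(1-\eta)\|\bar x-v\|^2+\eta\|x-v\|^2.\tag{5}$$

*Proof.* Project $x'-v$ onto the subspace $\{(B_i^T\lambda)_i:\lambda\in\mathbb R^K\}$, orthogonally for the weights $w_{ji}$. This leaves the constraint of (3) unchanged and does not increase the objective. We may therefore take $x_i'=v_i-B_i^T\lambda$, and (3) becomes the quadratic program in (4). That program is feasible and bounded below, so it has a solution.

By construction $\sigma_j^+\in\mathcal C$. Since $W$ is doubly stochastic,
$$\sum_iB_i(x_i^+-x_i)=\sum_jr_j+\sum_i\sigma_i-\sum_jS_j\lambda_j=\sum_i\sigma_i-\sum_j\sigma_j^+.$$
Hence $(x^+,\sigma^+)$ is admissible.

Put $\omega=(1-\eta)/N$, so that $\omega\le w_{ji}$. In (3), try
$$x_i'=x_i+\frac{\omega}{w_{ji}}(\bar x_i-x_i).\tag{6}$$
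This point is feasible, because
$$\sum_iw_{ji}B_i(x_i'-x_i)=\omega\sum_iB_i(\bar x_i-x_i)\le_{\mathcal C}\omega\sum_i\sigma_i\le_{\mathcal C}\sum_iw_{ji}\sigma_i.$$
Convexity of the objective now gives
$$\lambda_j^TS_j\lambda_j\le\sum_i\big(\omega\|\bar x_i-v_i\|^2+(w_{ji}-\omega)\|x_i-v_i\|^2\big).$$
Summed over $j$, the right side equals that of (5). By Jensen's inequality, $\|x^+-v\|^2\le\sum_j\lambda_j^TS_j\lambda_j$. ∎

The averaging error $\eta$ thus affects progress but never feasibility.

**Remark 1.** The admissibility argument does not use $\sigma_i\in\mathcal C$, provided the programs in (4) are feasible. Starting from $x=0$ and $\sigma_i=-c_i$, one pooled step therefore creates an admissible pair whenever $S\succ0$. With one exact averaging ($W=J$), it does so for every feasible problem.

### 3.2 Lifted problem and minimization algorithm

A pooled step costs about $\sqrt\chi\ln N$ rounds. To avoid paying this in every iteration, we compute a good target with shorter gossip and use pooled steps only to make it feasible. In this subsection and Section 4, set
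$$\eta=\frac1{4N},\qquad W=C_{\eta/N},\qquad V=C_{1/(8\sqrt\mu)}.$$
Multiplications by $W$ and $V$ take, respectively,
$$\tau_W=\big\lceil\tfrac12\sqrt\chi\ln(8N^2)\big\rceil\quad\text{and}\quad\tau_V=\big\lceil\tfrac12\sqrt\chi\ln(16\sqrt\mu)\big\rceil\le\tau_W$$
rounds.

By (2), $\frac78S\preceq S_j\preceq\frac98S$, so every $S_j$ has range $\mathcal R$. Equip $\mathcal H=\mathcal R^N$ with the inner product $\sum_jp_j^TS_j^\dagger p_j'$. Let $\mathcal Y\subset\mathcal H$ be the orthogonal complement of the consensus vectors, and let $\mathcal U=\mathbb R^{\sum_id_i}\times\mathcal Y$. For $u=(z,y)\in\mathcal U$, define
$$\mathcal Tu=V\mathbf Bz+(I-V)y,\qquad\mathcal Du=(I-V)\mathcal Tu,$$
where $\mathbf B=\mathrm{blkdiag}(B_i)$. With $\mathbf S=\mathrm{blkdiag}(S_j)$, the adjoints are
$$\mathcal T^*\xi=\big(\mathbf B^TV\mathbf S^\dagger\xi,\ \mathbf S(I-V)\mathbf S^\dagger\xi\big),\qquad\mathcal D^*=\mathcal T^*\mathbf S(I-V)\mathbf S^\dagger.$$
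They map into $\mathcal U$ and can be computed by gossip.

For an integer $m\ge1$, put $\hat\sigma=W^m\sigma^0$ and $\Pi=\{p\in\mathcal H:p_j\le_{\mathcal C}\hat\sigma_j\text{ for all }j\}$. The lifted problem is
$$\min_{u\in\mathcal U}\ F(u)=f(x^0+z)+\frac\nu2\|\mathcal Du\|^2\quad\text{s.t.}\quad\mathcal Tu\in\Pi.\tag{7}$$
With $\rho=16\sqrt{\alpha\nu}$, we apply the iteration
$$\begin{aligned}u^+&=\arg\min_{u'=(z',y')}\Big\{f(x^0+z')+\big\langle\nu\mathcal D^*\mathcal Du+\tfrac\rho4\mathcal T^*\xi,\,u'\big\rangle+\tfrac\rho2\|u'-u\|^2\Big\},\\ \pi&=4\xi+\mathcal T(2u^+-u),\qquad p^+=\mathrm{Proj}_\Pi(\pi),\qquad\xi^+=\tfrac14(\pi-p^+).\end{aligned}\tag{8}$$
The minimization can be carried out with $y'$ ranging over $\mathcal H$, since the minimizer automatically lies in $\mathcal U$. Both it and the projection then split over the agents. One iteration takes four multiplications by $V$.

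**Algorithm 1.** Implement $x^0$ and compute the $S_j$. For epochs $m=1,2,4,\dots$:

1. Compute $\hat\sigma=W^m\sigma^0$.
2. From $(u,\xi)=(0,0)$, run $k=\lceil m\tau_W/\tau_V\rceil$ iterations of (8). Set $\hat x=x^0+z$.
3. From $(x^0,\sigma^0)$, take $m$ pooled steps with target $v=\hat x-\nabla f(\hat x)/\alpha$.
4. Implement the result until the next epoch ends.

Messages contain $K(K+1)/2$ numbers during the first $\tau_W$ rounds and $K$ numbers afterwards.

## 4 Convergence analysis

### 4.1 Computing the condition numbers

We first show that the conditioning of (7) does not depend on the constraint data.

**Lemma 2.** *For $u=(z,y)\in\mathcal U$ and $\xi\in\mathcal H$,*
$$\|\mathcal Tu\|,\ \|\mathcal Du\|\le2\|u\|,\qquad\|\mathcal T^*\xi\|\ge\tfrac12\|\xi\|,\qquad\|u\|^2\le4\big(\|z\|^2+\|\mathcal Du\|^2\big).$$
*Consequently, $F$ is $\nu/4$-strongly convex and has a $5\alpha$-Lipschitz gradient.*

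*Proof.* Put $|p|^2=\sum_jp_j^TS^\dagger p_j$, so that $\frac89|p|^2\le\|p\|^2\le\frac87|p|^2$. For the norm $|\cdot|$, the map $J$ is an orthogonal projection. The map $I-V$ vanishes on consensus vectors and is self-adjoint with spectrum in $[\frac78,\frac98]$ on vectors of zero mean. The definitions of $S$ and $\mu$ give $|J\mathbf Bz|\le\|z\|$ and $|\mathbf Bz|\le\sqrt\mu\|z\|$. Hence
$$|(V-J)\mathbf Bz|\le\|z\|/8.$$

It follows that
$$|\mathcal Tu|\le\tfrac98(\|z\|+|y|)\le\tfrac98\sqrt{17/8}\,\|u\|,\qquad|\mathcal Du|\le\tfrac98|\mathcal Tu|.$$
The first two bounds follow, since $\sqrt{8/7}\,(9/8)^2\sqrt{17/8}<2$.

Next let $\xi$ have mean $\bar\xi$, and put $z_i=B_i^TS^\dagger\bar\xi$. Then $J\mathbf Bz=J\xi$ and $\|z\|=|J\xi|\le|\xi|$. The vector
$$\xi-V\mathbf Bz=(I-J)\xi-(V-J)\mathbf Bz$$
has zero mean and $|\cdot|$-norm at most $\frac98|\xi|$. It therefore equals $(I-V)y'$ for some $y'$ with $|y'|\le\frac97|\xi|$. Let $y$ be the projection of $y'$ onto $\mathcal Y$. Then $u=(z,y)$ satisfies $\mathcal Tu=\xi$ and
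$$\|u\|^2\le\tfrac98\big(1+\tfrac87\cdot\tfrac{81}{49}\big)\|\xi\|^2\le4\|\xi\|^2.$$
Thus $\|\xi\|^2=\langle u,\mathcal T^*\xi\rangle\le2\|\xi\|\|\mathcal T^*\xi\|$.

Finally, for any $u\in\mathcal U$ we have $(I-V)^2y=\mathcal Du-(I-V)(V-J)\mathbf Bz$. Since $y\in\mathcal Y$,
$$\|y\|\le\|(I-J)y\|\le\sqrt{\tfrac87}\big(\tfrac87\big)^2\Big(\sqrt{\tfrac98}\,\|\mathcal Du\|+\tfrac9{64}\|z\|\Big)\le\tfrac32\|\mathcal Du\|+\tfrac15\|z\|.$$
This implies the last bound. ∎

The point $u=0$ is feasible for (7). Let $\tilde u=(\tilde z,\tilde y)$ be the solution of (7), and put $\tilde x=x^0+\tilde z$.

**Lemma 3.** *The point $\tilde x$ is feasible for (1). Moreover, $f(\tilde x)-f^*\le\eta^m\Delta$ and $\|\tilde u\|^2\le8\Delta/\nu$.*

*Proof.* Summing the constraints of (7) over $j$ gives $\sum_iB_i\tilde z_i\le_{\mathcal C}\sum_i\sigma_i^0$, which is feasibility of $\tilde x$.

By (2), $W=(1-\eta)J+\eta W'$ with $W'$ doubly stochastic. Hence all entries of $W^m$ are at least $(1-\eta^m)/N$. Take $z=(1-\eta^m)(x^*-x^0)$, and take $y\in\mathcal Y$ with $(I-V)y=-(V-J)\mathbf Bz$. Then $\mathcal Tu=J\mathbf Bz$ and $\mathcal Du=0$. Also
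$$(J\mathbf Bz)_j\le_{\mathcal C}\frac{1-\eta^m}N\sum_i\sigma_i^0\le_{\mathcal C}\hat\sigma_j,$$
so $u$ is feasible for (7). By convexity, $f(\tilde x)\le F(\tilde u)\le f(x^0+z)\le f^*+\eta^m\Delta$.

The last claim follows from $\frac\nu8\|\tilde u\|^2\le F(0)-F(\tilde u)\le\Delta$. ∎

### 4.2 Rate of convergence

**Lemma 4.** *After $k$ iterations of (8) from $(0,0)$,*
$$\|u-\tilde u\|^2\le\frac{64\Delta}\nu\,e^{-k/(300\sqrt\kappa)}.$$

*Proof.* Put $G=F/\rho$. Since $\Pi$ is polyhedral, there is a $\tilde\xi$ normal to $\Pi$ at $\mathcal T\tilde u$ with $\nabla G(\tilde u)+\frac14\mathcal T^*\tilde\xi=0$. Write $\zeta=(u,\xi)$, $\tilde\zeta=(\tilde u,\tilde\xi)$ and
$$\mathcal M=\begin{pmatrix}I-\frac\nu\rho\mathcal D^*\mathcal D&-\frac14\mathcal T^*\\-\frac14\mathcal T&I\end{pmatrix}.$$
By Lemma 2, $\frac14I\preceq\mathcal M\preceq\frac32I$.

Let $\gamma=\nabla G(u^+)-\nabla G(\tilde u)$. The optimality condition for $u^+$ and the definition of $\xi^+$ give
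$$\mathcal M(\zeta-\zeta^+)=\Big(\gamma+\tfrac14\mathcal T^*(\xi^+-\tilde\xi),\ \tfrac14(p^+-\mathcal Tu^+)\Big).\tag{9}$$
Put $a=\langle\gamma,u^+-\tilde u\rangle$ and $b=\|\zeta-\zeta^+\|_{\mathcal M}^2$. The inner product of (9) with $\zeta^+-\tilde\zeta$ equals
$$a+\tfrac14\langle p^+-\mathcal T\tilde u,\ \xi^+-\tilde\xi\rangle.$$
This is at least $a$, because $\xi^+$ is normal to $\Pi$ at $p^+$. Therefore
$$\|\zeta-\tilde\zeta\|^2_{\mathcal M}-\|\zeta^+-\tilde\zeta\|^2_{\mathcal M}\ge2a+b.\tag{10}$$

Strong convexity and cocoercivity give
$$\|u^+-\tilde u\|^2\le64\sqrt\kappa\,a,\qquad\|\gamma\|^2\le\tfrac5{16}\sqrt\kappa\,a.$$
The first component of (9) and Lemma 2 give $\frac18\|\xi^+-\tilde\xi\|\le\|\gamma\|+\sqrt{3b/2}$. Hence $\|\xi^+-\tilde\xi\|^2\le40\sqrt\kappa\,a+192b$, and
$$\|\zeta^+-\tilde\zeta\|_{\mathcal M}^2\le156\sqrt\kappa\,a+288b\le288\sqrt\kappa\,(2a+b).$$
By (10), each iteration divides $\|\zeta-\tilde\zeta\|^2_{\mathcal M}$ by at least $1+1/(288\sqrt\kappa)\ge e^{1/(300\sqrt\kappa)}$.

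It remains to bound the initial value. Smoothness gives
$$\|\nabla F(\tilde u)\|^2\le10\alpha\big(F(\tilde u)-\inf F\big)\le10\alpha\Delta.$$
Thus $\|\tilde\xi\|^2\le64\|\nabla F(\tilde u)\|^2/\rho^2\le2.5\Delta/\nu$. With Lemma 3, this yields $\|\tilde\zeta\|^2_{\mathcal M}\le16\Delta/\nu$. The claim follows from $\mathcal M\succeq\frac14I$. ∎

**Theorem 1.** *Under Assumptions 1–3, Algorithm 1 is violation-free. For all $t\ge22\tau_W$,*
$$f(x^{(t)})-f^*\le74\,\kappa\Delta\,\exp\Big(-\frac t{13200\sqrt\kappa\,\tau_V}\Big).$$
*In particular, for $\varepsilon\in(0,1)$ the error is at most $\varepsilon\Delta$ after*
$$O\Big(\sqrt\chi\ln N+\sqrt{\kappa\chi}\,\ln(2\mu)\ln\frac{2\kappa}\varepsilon\Big)\tag{11}$$
*rounds, where the implied constant is absolute.*

*Proof.* Every implemented point is feasible by Lemma 1.

Fix an epoch $m$ with output $x$. Put $e=\|\hat x-\tilde x\|^2$ and
$$q(x')=f(\hat x)+\langle\nabla f(\hat x),x'-\hat x\rangle+\tfrac\alpha2\|x'-\hat x\|^2.$$
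Then $f\le q\le f+\frac\alpha2\|\cdot-\hat x\|^2$, and $q$ differs from $\frac\alpha2\|\cdot-v\|^2$ by a constant. Applying (5) $m$ times with $\bar x=\tilde x$ gives
$$f(x)\le q(x)\le(1-\eta^m)q(\tilde x)+\eta^mq(x^0).$$
By Lemma 3,
$$q(\tilde x)-f^*\le\eta^m\Delta+\tfrac\alpha2e,\qquad q(x^0)-f^*\le\Delta+\alpha e+8\kappa\Delta.$$
Combining these with Lemma 4, we obtain
$$f(x)-f^*\le\kappa\Delta\big(64e^{-k/(300\sqrt\kappa)}+10\eta^m\big).\tag{12}$$

Epoch $m$ takes $3m\tau_W+4k\tau_V\le11m\tau_W$ rounds, so it ends by round $22m\tau_W$. At a round $t\ge22\tau_W$, the last completed epoch therefore satisfies $44m\tau_W>t$. Hence $k\ge t/(44\tau_V)$. Since $\tau_W\le2\sqrt\chi\ln(4N)$ and $\tau_V\ge\sqrt\chi$, we also have $\eta^m\le e^{-t/(88\tau_V)}$. Substitution into (12) completes the proof. ∎

**Remark 2.** With $\mu=N$, the rate is independent of the constraint data. Sending the messages one number at a time multiplies (11) by $K$ and adds $K^2\tau_W$ rounds. Convergence thus remains linear even at one scalar per link and round. The numerical constants have not been optimized.

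**Remark 3.** If a spanning tree supplies exact sums, then (4) is the exact projection, and a centralized method can be emulated. Each iteration then costs a number of rounds proportional to the diameter, which can be of order $\sqrt\chi\ln N$. Algorithm 1 needs no tree, and this cost enters (11) only additively.

## 5 Extension to nonlinear constraints

We now minimize $f$ subject to $h(x)=\sum_ih_i(x_i)\le_{\mathcal C}0$, where $h_i:\mathbb R^{d_i}\to\mathbb R^K$. Again $x^*$ and $f^*$ denote the solution and optimal value. The following replaces Assumption 2.

**Assumption 4.** There is an $\ell\in\mathcal C$ such that component $l$ of every $h_i$ is convex with $\ell_l$-Lipschitz gradient. The agents know $\ell$, a number $s>0$, and their own parts of a pair $(x^0,\sigma^0)$ with
$$\sigma_i^0\in\mathcal C,\qquad h(x^0)+\sum_i\sigma_i^0=0,\qquad s\ell\le_{\mathcal C}\sum_i\sigma_i^0.$$

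The equalities are thus affine, and only the nonlinear inequalities need to be strict at $x^0$. A KKT multiplier $\lambda^*$ exists by [20, Theorem 28.2]. Fix $\Lambda>0$ with $\Lambda\ge2\ell^T\lambda^*$. Put $\Delta_0=f(x^0)-f^*$. Since $f^*\le f(x^0)+\lambda^{*T}h(x^0)$, any positive $\Lambda\ge2\Delta_0/s$ will do. Set
$$H=\alpha+\Lambda,\qquad\theta=\sqrt{\nu/H},\qquad\eta=\theta^2/75,\qquad W=C_{\eta/N}.$$

Each agent records its linearization errors in a scalar $\beta_i$. The internal variables satisfy
$$\sum_i\big(h_i(x_i)+\sigma_i-\beta_i\ell\big)=0,\qquad\sigma_i\in\mathcal C,\qquad\beta_i\ge0.\tag{13}$$
In this section, $y$ and $z$ denote extrapolated decisions.

**Algorithm 2.** Implement $x^0$. Start from $x=z=x^0$, $\sigma=\sigma^0$ and $\beta_i=0$, and repeat:

1. Set $y=(x+\theta z)/(1+\theta)$ and $v=y-\nabla f(y)/H$. Let $\hat h_i$ be the linearization of $h_i$ at $y_i$, with Jacobian $B_i$. Add $h_i(x_i)-\hat h_i(x_i)$ to $\sigma_i$.
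2. Compute $S_j$ as before, and compute $r_j=\sum_iw_{ji}(B_i(v_i-x_i)-\sigma_i+\beta_i\ell)$. Solve
$$(\lambda_j,\beta_j')\in\arg\min\big\{\tfrac H2\lambda^TS_j\lambda+\Lambda b:\ b\ge0,\ r_j\le_{\mathcal C}S_j\lambda+b\ell\big\}.$$
Set $\sigma_j'=S_j\lambda_j+\beta_j'\ell-r_j$ and $x_i^+=v_i-B_i^T\sum_jw_{ji}\lambda_j$.
3. With $e_i=\frac12\|x_i^+-y_i\|^2$, set
$$\beta_i^+=\beta_i'+e_i,\qquad\sigma_i^+=\sigma_i'+\hat h_i(x_i^+)+e_i\ell-h_i(x_i^+),\qquad z^+=x+(x^+-x)/\theta.$$
4. Compute $T=2N\min_j\sum_iw_{ji}\beta_i^+$ by gossip and min-consensus. Implement $(sx^++Tx^0)/(s+T)$.

All entries of $W$ are positive, so the diameter is at most the degree of $W$ as a polynomial in $P$. Min-consensus therefore finishes within that many rounds. An iteration takes $O(\sqrt\chi\ln(NH/\nu))$ rounds, with messages of $O(K^2)$ numbers.

**Theorem 2.** *Under Assumptions 1, 3 and 4, Algorithm 2 is violation-free. The point $x_{\rm out}$ implemented after $k$ iterations satisfies*
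$$f(x_{\rm out})-f^*\le2\Delta_0\Big(1+\frac{4\Delta_0}{s\Lambda}\Big)\Big(1-\frac12\sqrt{\frac\nu{\alpha+\Lambda}}\Big)^k.$$

*Proof.* Write $\beta$, $\beta'$ and $\beta^+$ for the sums of the corresponding local scalars, and put $\hat h=\sum_i\hat h_i$.

*Feasibility.* Suppose (13) holds. After step 1, it holds with $\hat h_i$ in place of $h_i$, by convexity. Step 2 is a pooled step with the additional variable $b$. Its program is feasible, as witnessed by $x'=x$ and $b=\sum_iw_{ji}\beta_i$ in the form (3). The summation in Lemma 1 gives
$$\sum_i\big(\hat h_i(x_i^+)+\sigma_i'-\beta_i'\ell\big)=0.$$
Step 3 restores (13), because $h_i(x_i^+)\le_{\mathcal C}\hat h_i(x_i^+)+e_i\ell$.

By (2), $\beta^+\le T\le2\beta^+$. Convexity then yields
$$h(x_{\rm out})\le_{\mathcal C}\frac{s\beta^+\ell-Ts\ell}{s+T}\le_{\mathcal C}0.$$

*A merit function.* Put $\Psi(u,b)=f(u)+\Lambda b-f^*$. The point $x^*$ minimizes the $\nu$-strongly convex function $f+\lambda^{*T}h$, with value $f^*$. Hence, if $b\ge0$ and $h(u)\le_{\mathcal C}b\ell$, then
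$$\Psi(u,b)\ge\tfrac\Lambda2b+\tfrac\nu2\|u-x^*\|^2.\tag{14}$$
On $\mathcal Q=\{(u,b):b\ge0,\ \hat h(u)\le_{\mathcal C}b\ell\}$, define
$$q(u,b)=f(y)+\langle\nabla f(y),u-y\rangle+\tfrac H2\|u-y\|^2+\Lambda b-f^*.$$
Assumptions 1 and 4, together with (14), give
$$0\le\Psi\big(u,\,b+\tfrac12\|u-y\|^2\big)\le q(u,b)\le\Psi(u,b)+\tfrac{H-\nu}2\|u-y\|^2.\tag{15}$$
Let $(\bar x,\bar b)$ minimize $q$ on $\mathcal Q$, with value $q^*\ge0$.

*Accuracy of step 2.* Put $\omega=(1-\eta)/N$. In the problem of agent $j$, try the point (6) together with $b=\omega\bar b+\sum_i(w_{ji}-\omega)\beta_i$. This pair is feasible, because
$$\sum_iw_{ji}\big(B_i(x_i'-x_i)-\sigma_i+\beta_i\ell\big)=\omega\hat h(\bar x)+\sum_i(w_{ji}-\omega)(\beta_i\ell-\sigma_i)\le_{\mathcal C}b\ell.$$
Summing the objective values over $j$, as in Lemma 1, gives
$$\delta:=q(x^+,\beta')-q^*\le\eta\big(q(x,\beta)-q^*\big).$$
Let $\Phi=\Psi(x,\beta)+\frac\nu2\|z-x^*\|^2$. We have $\frac H2\|x-y\|^2\le\nu(\|x-x^*\|^2+\|z-x^*\|^2)$. Thus (14) and (15) imply $\delta\le3\eta\Phi$.

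*Contraction.* Take $u=(1-\theta)x+\theta x^*$ and $b=(1-\theta)\beta$. This pair lies in $\mathcal Q$ by convexity. Strong convexity gives
$$\Psi(u,b)\le(1-\theta)\Psi(x,\beta)-\tfrac\nu2\theta(1-\theta)\|x-x^*\|^2.$$
Also $u-y=-\frac\theta{1+\theta}\big(\theta(x-x^*)+z-x^*\big)$, so
$$\tfrac{H-\nu}2\|u-y\|^2\le\tfrac\nu2(1-\theta)\big(\theta\|x-x^*\|^2+\|z-x^*\|^2\big).$$
By (15), $q(u,b)\le(1-\theta)\Phi$. Put $\delta'=q(u,b)-q^*\le\Phi$.

Optimality of $(\bar x,\bar b)$ gives $\frac H2\|x^+-\bar x\|^2\le\delta$ and $\frac H2\|u-\bar x\|^2\le\delta'$. Moreover, $x^+-u=\theta(z^+-x^*)$, and $\Psi(x^+,\beta^+)\le q(x^+,\beta')$ by (15). Hence
$$\begin{aligned}\Phi^+&\le q^*+\delta+\big(\sqrt\delta+\sqrt{\delta'}\big)^2=q(u,b)+2\delta+2\sqrt{\delta\delta'}\\&\le\big(1-\theta+6\eta+2\sqrt{3\eta}\big)\Phi\le(1-\theta/2)\Phi.\end{aligned}$$
Initially $\Phi\le2\Delta_0$. Finally, (14) gives $T\le4\Phi^+/\Lambda$, and convexity gives $f(x_{\rm out})-f^*\le\Phi^++T\Delta_0/s$. ∎

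## 6 Lower bounds

We consider deterministic algorithms in which each cost $f_i$ is initially known only to agent $i$. The graph and all constraint data may be public, and messages may have any size.

Following [9,11,19], a *span algorithm* starts from zero vectors and forms new vectors only by:

- taking linear combinations of vectors it holds or receives;
- applying the gradient or a proximal map of the local cost;
- multiplying by matrices built from the $B_j$ through linear combinations, products, transposes and pseudo-inverses.

On the instances below, Algorithm 1 is a span algorithm.

**Theorem 3.** *Let $64\le\chi\le N$, $6\le\mu\le N$ and $\kappa\ge4$. Among instances of (1) whose parameters are at most $N,\chi,\kappa,\mu$, the following hold in the worst case.*

*i) Every violation-free algorithm needs $\Omega(\sqrt\chi\ln N)$ rounds to bring the error below $\Delta/2$.*

*ii) For $\varepsilon\le(21\kappa)^{-2}$, every violation-free span algorithm needs $\Omega(\sqrt{\kappa\chi}\ln\mu\,\ln(1/\varepsilon))$ rounds to bring the error to $\varepsilon\Delta$.*

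*Hence (11) is optimal up to a constant factor among span algorithms in this range.*

*Proof. The graph.* Put $L=\lfloor\sqrt\chi/8\rfloor$, and let $n\ge1$ be an integer. Take layers $k=0,\dots,2nL$ with
$$N_k=2^{\lfloor\min\{k,\,2nL-k\}/L\rfloor}$$
agents each. There are at most $3L2^n$ agents in total. Join consecutive layers completely, with edge weight $1/(4\max\{N_k,N_{k+1}\})$, and put the remaining weight on the diagonal.

The off-diagonal row sums of $P$ lie in $[\frac18,\frac12]$. Thus $\lambda_{\max}(I-P)\le1$, and a zero-sum vector supported on one layer is an eigenvector of $I-P$ with eigenvalue at least $\frac18$. For a vector $\phi$ that is constant on layers,
$$\phi^T(I-P)\phi=\tfrac14\sum_k\min\{N_k,N_{k+1}\}(\phi_k-\phi_{k+1})^2.$$
Put $\psi_k=\phi_k-\phi_{nL}$. For $k<nL$ we have $\sum_{j\le k}N_j\le2LN_k$, so summation by parts gives
$$\sum_{k<nL}N_k\psi_k^2\le4L\sum_{k<nL}N_k|\psi_k|\,|\psi_k-\psi_{k+1}|.$$
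Apply the Cauchy–Schwarz inequality, and treat the other half symmetrically. This yields $\sum_kN_k\psi_k^2\le64L^2\,\phi^T(I-P)\phi$. The network condition number is therefore at most $64L^2\le\chi$. Note also that $N/(3L)\ge\frac83\sqrt N$.

In both parts below, $c_i=0$ and $x^0=0$.

*Part i).* Take $n=\lfloor\log_2(N/(3L))\rfloor$, scalar decisions, and one equality. Put $B_i=1$ for agent 1, the agent in layer 0, and for all agents in layers $k\ge nL$. Put $B_i=0$ otherwise. Then $\mu=2$ is valid. Let
$$f_1=\tfrac12(x_1-a)^2\ \text{ with }a\in\{-1,1\},\qquad f_i=\tfrac12x_i^2\ \text{ for }i\ne1.\tag{16}$$
Here $\Delta=\frac12$ and $f^*\le\frac14$.

Before round $nL$, the decisions in layers $k\ge nL$ do not depend on $a$. By feasibility, neither does $x_1$. For one sign of $a$ we then have $f(x)\ge\frac12$, so the error is at least $\Delta/2$. Finally, $nL=\Omega(\sqrt\chi\ln N)$.

*Part ii).* Take $n=\lfloor\log_2\min\{2\mu/3,\,N/(3L)\}\rfloor$. Then $n\ge2$ and $n=\Omega(\ln\mu)$. Let $\mathcal V_1$ and $\mathcal V_2$ be the first and last $L$ layers. Each has $L$ agents, and their distance is at least $nL$.

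For a large even $Q$, use $Q$ equalities with $B_i=I$ on $\mathcal V_1$, $B_i=-I$ on $\mathcal V_2$, and $B_i=0$ elsewhere. The heterogeneity is at most $\frac32 2^n\le\mu$. Put $r=(\sqrt\kappa-1)/(\sqrt\kappa+1)$. Every agent has the cost $\frac\nu2\|z\|^2$, to which we add $(\alpha-\nu)/4$ times
$$\begin{aligned}&(z_1-1)^2+\sum_{k=1}^{Q/2-1}(z_{2k}-z_{2k+1})^2+(1-r)z_Q^2&&\text{on }\mathcal V_1,\\&\sum_{k=1}^{Q/2}(z_{2k-1}-z_{2k})^2&&\text{on }\mathcal V_2.\end{aligned}$$
Assumption 1 holds, and $\Delta\le L\alpha/4$. Since $r+1/r=2+4/(\kappa-1)$, the KKT conditions show that $x_i^*=(r,r^2,\dots,r^Q)$ on both groups.

In a span algorithm, an odd coordinate can first become nonzero only in $\mathcal V_1$, and an even one only in $\mathcal V_2$. Each coordinate after the first requires the preceding one to have arrived from the other group. After $t$ rounds, all vectors therefore vanish beyond coordinate $1+\lfloor t/(nL)\rfloor$. For $Q$ larger than this index, feasibility and strong convexity give
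$$\frac{f(x^{(t)})-f^*}\Delta\ge\frac4\kappa\,r^{4+2t/(nL)}\ge\frac4{81\kappa}\exp\Big(-\frac{8t}{\sqrt\kappa\,nL}\Big).$$
The last step uses $r\ge\frac13$ and $r\ge e^{-4/\sqrt\kappa}$. Since $4/(81\kappa)\ge\sqrt\varepsilon$, accuracy $\varepsilon$ requires $t\ge\frac1{16}\sqrt\kappa\,nL\ln(1/\varepsilon)$. ∎

The instance in part i) has $\kappa=1$ and $\kappa_B\le2$. The asymptotically feasible method of [9] approaches its solution in $O(\sqrt\chi\ln(1/\varepsilon))$ rounds. The additive term in (11) is thus the price of being violation-free. The next statement shows that sparse constraints do not remove this price.

**Proposition 1.** *On a path with $N$ agents, consider the constraints $x_i=2x_{i+1}$ for $i<N$, the costs (16), and the start $x^0=0$. For one sign of $a$, a violation-free algorithm has error at least $\Delta/2$ at any given round $t<N-1$.*

*Proof.* Before round $N-1$, the decision $x_N$ does not depend on $a$. Neither does $x_1=2^{N-1}x_N$. Hence $f(x)\ge\frac12$ for one sign. On the other hand, $\Delta=\frac12$, and the feasible point with $x_1=a$ shows that $f^*\le\frac16$. ∎

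Here each constraint involves two neighbors, and the squared singular values of the constraint matrix lie in $[1,9]$. Dual gradient ascent therefore converges at a rate independent of $N$. Without the local rank condition, no violation-free algorithm can do the same.

## 7 Conclusion

The rank condition of [1] can be dropped entirely for affine constraints. A feasible start suffices for violation-free linear convergence, and the round complexity (11) is optimal among span algorithms in the range of Theorem 3. Smooth nonlinear inequalities can also be handled at an accelerated linear rate.

Two gaps remain. For nonlinear constraints, the rate per round in Theorem 2 matches Theorem 3 with $\mu=N$ only up to the factor $\ln(NH/\nu)/\ln N$. This factor is constant when $H/\nu$ is polynomial in $N$. Also, our bounds optimize the number of rounds, and we have not determined the least possible message size.

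## References

[1] C. Liu, X. Tan, X. Wu, D. V. Dimarogonas, K. H. Johansson. Achieving violation-free distributed optimization under coupling constraints. arXiv:2404.07609, 2024.

[2] L. Xiao, S. Boyd. Optimal scaling of a gradient method for distributed resource allocation. *J. Optim. Theory Appl.* 129, 2006.

[3] X. Wu, S. Magnússon, M. Johansson. Distributed safe resource allocation using barrier functions. *Automatica* 153, 2023.

[4] P. Mestres, J. Cortés. Distributed and anytime algorithm for network optimization problems with separable structure. arXiv:2309.03174, 2023.

[5] X. Tan, C. Liu, K. H. Johansson, D. V. Dimarogonas. A continuous-time violation-free multi-agent optimization algorithm and its applications to safe distributed control. arXiv:2404.07571, 2024.

[6] W. Wu, S. Zhu, C. Chen, X. Guan. Distributed constraint-coupled resource allocation: anytime feasibility and violation robustness. arXiv:2508.02164, 2025.

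[7] S. Z. Yong, T. Pati. Distributed proximal parameterized optimization with applications to safe distributed control. arXiv:2612.15790, 2026.

[8] P. Giselsson, A. Rantzer. On feasibility, stability and performance in distributed model predictive control. *IEEE Trans. Automat. Control* 59, 2014.

[9] D. Yarmoshik, A. Rogozin, N. Kiselev, D. Dorin, A. Gasnikov, D. Kovalev. Decentralized optimization with coupled constraints. ICLR, 2025. arXiv:2407.02020.

[10] J. Li, V. Lau. Accelerated decentralized constraint-coupled optimization: a dual² approach. arXiv:2505.03719, 2025.

[11] K. Scaman, F. Bach, S. Bubeck, Y. T. Lee, L. Massoulié. Optimal algorithms for smooth and strongly convex distributed optimization in networks. ICML, 2017.

[12] H. Ye, L. Luo, Z. Zhou, T. Zhang. Multi-consensus decentralized accelerated gradient descent. *J. Mach. Learn. Res.* 24, 2023.

[13] B. Houska, J. Frasch, M. Diehl. An augmented Lagrangian based algorithm for distributed nonconvex optimization. *SIAM J. Optim.* 26, 2016.

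[14] L. Condat. A primal–dual splitting method for convex optimization involving Lipschitzian, proximable and linear composite terms. *J. Optim. Theory Appl.* 158, 2013.

[15] B. C. Vũ. A splitting algorithm for dual monotone inclusions involving cocoercive operators. *Adv. Comput. Math.* 38, 2013.

[16] Y. Nesterov. *Introductory Lectures on Convex Optimization.* Kluwer, 2004.

[17] Z. Zhang, G. Lan. Solving convex smooth function constrained optimization is almost as easy as unconstrained optimization. arXiv:2210.05807, 2022.

[18] M. Schmidt, N. Le Roux, F. Bach. Convergence rates of inexact proximal-gradient methods for convex optimization. NeurIPS, 2011.

[19] Y. Arjevani, O. Shamir. Communication complexity of distributed convex learning and optimization. NeurIPS, 2015.

[20] R. T. Rockafellar. *Convex Analysis.* Princeton University Press, 1970.
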